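\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}

\begin{document}

\title[GP-Free Sequences with Small Gaps]{A Simple Construction of Geometric
Progression-Free Sequences with Small Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiaoyu He proved that there is a sequence of positive integers with no
$6$-term geometric progression whose gaps near $x$ are at most
$\exp((\frac56\log2+o(1))\log x/\log\log x)$. We give a short proof of this
theorem. In each of a family of residue classes we keep the integers whose
vector of prime exponents lies on a sphere of random radius. No sieve or
divisor estimate is needed, and the only information used about the size of
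primes is Bertrand's postulate. The resulting sequence avoids even $3$-term
progressions and has gaps at most $\exp(O((\log\log x)^2))$, which also
improves a later bound of McNew. A variant has gaps at most
$(\log x)^{3+o(1)}$.
\end{abstract}
\maketitle

\section*{Introduction}

For $k\ge3$, a \emph{$k$-GP} is a sequence $(a,ar,\ldots,ar^{k-1})$ of
positive integers with rational ratio $r\neq1$. A sequence of positive
integers is \emph{$k$-GP-free} if no $k$ of its terms form a $k$-GP. Thus $T$
is $3$-GP-free precisely when every solution of $ac=b^2$ in $T$ has $a=b=c$,
and in that case $T$ is $k$-GP-free for all $k\ge3$.

The study of dense GP-free sequences goes back to Rankin \cite{Rankin}.
Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} raised the
corresponding question about gaps.

\begin{problem*}
Is there, for some $k\ge3$, an infinite $k$-GP-free sequence with bounded
gaps?
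\end{problem*}

Throughout, $p_1<p_2<\cdots$ are the primes, $v_p(n)$ is the exponent of the
prime $p$ in $n$, and constants implied by the $O$ notation are absolute.

The squarefree numbers are $3$-GP-free, but their gaps are unbounded and are
hard to estimate. Filaseta and Trifonov \cite{FT} bounded the gaps up to $x$
by $O(x^{1/5}\log x)$. He \cite{He} did much better with a random sequence,
obtaining a $6$-GP-free sequence that satisfies \eqref{eq:He} below. That
proof deletes one of the two middle terms of every $6$-GP at random, and rests
on a lower bound for a sum involving divisor functions in very short
intervals; see \cite{He2} for an extension to progressions of growing length.
McNew \cite{McNew} then found a $3$-GP-free sequence with gaps at most
$\exp((2\sqrt{\log2}+o(1))\sqrt{\log x})$, the best earlier bound known to us,
by allowing each prime a single random exponent. To obtain independent events
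he needs many pairwise coprime integers in every short interval, and he finds
them with the Rosser--Iwaniec sieve and Tur\'an's theorem.

In both proofs the main work is to locate suitable integers in an arbitrary
short interval. Here they will be the members of fixed residue classes, so
that this step disappears. We obtain He's theorem in the following stronger
form.

\begin{thm}\label{thm:main}
There are an infinite $3$-GP-free sequence $T=\{t_1<t_2<\cdots\}$ and a
constant $C>0$ such that
\[
t_{i+1}-t_i\le\exp\big(C(\log\log t_i)^2\big)
\]
for all large $i$. In particular $T$ is $6$-GP-free, and for each
$\varepsilon>0$ there is a $C_\varepsilon>0$ with
\begin{equation}\label{eq:He}
t_{i+1}-t_i<C_\varepsilon\exp\Big(\Big(\frac56\log2+\varepsilon\Big)
\frac{\log t_i}{\log\log t_i}\Big)\qquad\text{for all }i\in\mathbb N.
\end{equation}
\end{thm}

Several ideas in the proof are borrowed. Passing to prime exponents is
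Rankin's \cite{Rankin}, avoiding progressions by means of spheres is Behrend's
\cite{Behrend}, and the union bound over intervals is as in \cite{He,McNew}.
The closest construction is McNew's primitive set \cite[Section 3]{McNew}, in
which each prime prescribes at random the number of prime factors of its
multiples. Martin and Pomerance \cite{MP} build a primitive set from layers
distinguished by the first prime in a given list that divides $n$, and we
separate our layers in the same way. Independent random radii were used for an
additive problem by Hunter \cite{Hunter}.

The next three sections contain the whole proof of Theorem \ref{thm:main}.
After that we show that a more economical choice of classes gives gaps at most
$(\log x)^{3+o(1)}$.

\section*{Sums of Squares of Exponents}

For $n\in\mathbb N$ put
\[
Q(n)=\sum_p v_p(n)^2 .
\]
This function takes few values, and its level sets are $3$-GP-free.

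\begin{lem}\label{lem:Q}
\textup{(i)} If $2\le n\le2^L$, then $1\le Q(n)\le L^2$.

\textup{(ii)} If $ac=b^2$ and $Q(a)=Q(b)=Q(c)$, then $a=b=c$.
\end{lem}

\begin{proof}
Part (i) follows from $1\le\sum_p v_p(n)\le L$. In (ii) we have
$v_p(a)+v_p(c)=2v_p(b)$ for every $p$, so
\[
\sum_p\big(v_p(a)-v_p(c)\big)^2=2Q(a)+2Q(c)-4Q(b)=0.\qedhere
\]
\end{proof}

\section*{The GP-Free Construction}

For $k\ge1$ let $P_k=p_1p_2\cdots p_{4k}$, and let $D_k$ be the set of
divisors of $P_k$ whose least prime factor is $p_k$. These correspond to the
subsets of $\{p_{k+1},\ldots,p_{4k}\}$, so $|D_k|=2^{3k}$. For $d\in D_k$ let
\[
A_d=\{n\in\mathbb N: n\equiv d \pmod{P_k^2}\}.
\]
Since $d$ is squarefree,
\begin{equation}\label{eq:class}
v_p(n)=v_p(d)\in\{0,1\}\qquad\text{whenever }n\in A_d\text{ and }p\mid P_k .
\end{equation}
In particular, every element of $A_d$ has least prime factor $p_k$.

\begin{defn}\label{def:T}
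Given functions $f_k:D_k\to\mathbb N$ for $k\ge1$, set
\[
T_k=\bigcup_{d\in D_k}\{n\in A_d: Q(n)=f_k(d)\},\qquad
T=\bigcup_{k\ge1}T_k .
\]
\end{defn}

\begin{lem}\label{lem:free}
For every choice of the functions $f_k$, the set $T$ is $3$-GP-free.
\end{lem}

\begin{proof}
Let $a,b,c\in T$ satisfy $ac=b^2$. For each prime $p$ the exponents $v_p(a)$,
$v_p(b)$, $v_p(c)$ are in arithmetic progression, so they are equal if they
all lie in $\{0,1\}$.

Let $k$ be least such that $T_k$ contains one of $a,b,c$. The exponent of
$p_k$ is $1$ on $T_k$ and $0$ on $T_j$ for $j>k$, so all three lie in $T_k$.
By \eqref{eq:class} their exponents now agree at every prime dividing $P_k$,
so all three arise from the same $d\in D_k$. Hence $Q(a)=Q(b)=Q(c)=f_k(d)$,
and $a=b=c$ by Lemma \ref{lem:Q}(ii).
\end{proof}

\section*{Proof of the Main Theorem}

It remains to choose the functions $f_k$, which we do separately for each $k$.
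Put $h_k=P_k^2$ and $L_k=2^k$, so that $|D_k|=L_k^3$.

\begin{lem}\label{lem:hit}
For each $k\ge1$ there is an $f_k$ such that $T_k$ meets every set of $h_k$
consecutive integers in $[1,2^{L_k}]$.
\end{lem}

\begin{proof}
Write $L=L_k$, and choose the values $f_k(d)$ independently and uniformly from
$\{1,\ldots,L^2\}$. Fix a set $I$ of $h_k$ consecutive integers in $[1,2^L]$.
For each $d\in D_k$ it contains an element $n_d$ of $A_d$. By Lemma
\ref{lem:Q}(i), the event $f_k(d)=Q(n_d)$ has probability $L^{-2}$. These
events are independent, and each of them puts an element of $I$ into $T_k$.
Therefore
\[
\mathrm P[T_k\cap I=\emptyset]\le(1-L^{-2})^{L^3}\le e^{-L}.
\]
There are at most $2^L$ sets $I$, and $2^Le^{-L}<1$, so some $f_k$ works for
all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the $f_k$ from Lemma \ref{lem:hit}. The resulting $T$ is $3$-GP-free by
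Lemma \ref{lem:free}. Given a large integer $x$, let $k$ be least with
$2x\le2^{L_k}$, so that $k=O(\log\log x)$. Bertrand's postulate
$p_{j+1}<2p_j$ gives $p_j\le2^j$. Hence, for an absolute constant $C$,
\[
h_k\le2^{4k(4k+1)}\le\exp\big(C(\log\log x)^2\big)\le x .
\]
The interval $(x,x+h_k]$ thus lies in $[1,2^{L_k}]$, and so it meets $T$. This
shows that $T$ is infinite, and taking $x=t_i$ gives the first bound.

As $(\log\log x)^2=o(\log x/\log\log x)$, inequality \eqref{eq:He} follows for
large $i$. Its right side is defined and positive for every $i$, since
$1\notin T$, so enlarging $C_\varepsilon$ covers the finitely many remaining
$i$.
\end{proof}

\section*{Smaller Gaps}

This section is not needed for Theorem \ref{thm:main}. The argument above is
wasteful because $h_k$ is much larger than the number of classes. Using larger
sets $A_d$, together with Chebyshev's estimate $p_j=O(j\log 2j)$, removes
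almost all of this loss.

\begin{prop}\label{prop:polylog}
There is an infinite $3$-GP-free sequence $\{t_1<t_2<\cdots\}$ such that
\[
t_{i+1}-t_i\le(\log t_i)^{3+o(1)}\qquad\text{as }i\to\infty .
\]
\end{prop}

\begin{proof}
For $k\ge1$ write $m=2^k$, $W=p_1\cdots p_k$ and
$R=\{p_{m+1},\ldots,p_{2m}\}$. We redefine $P_k$ as $W\prod_{q\in R}q$, and
$D_k$ as the set of products of $p_k$ with $k$ distinct primes from $R$. We
also redefine
\[
A_d=\{du:u\in\mathbb N,\ \gcd(u,P_k)=1\}\qquad(d\in D_k),
\]
\[
h_k=(m+1)W\max D_k,\qquad L_k=\lfloor|D_k|^{1/3}\rfloor,
\]
and form $T$ as in Definition \ref{def:T}. It is still true that each
$d\in D_k$ divides $P_k$, that \eqref{eq:class} holds, and that the elements
of $A_d$ have least prime factor $p_k$. The proof of Lemma \ref{lem:free} used
nothing else, so $T$ is $3$-GP-free.

Any $(m+1)W$ consecutive integers include $m+1$ successive members of the
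class $1$ modulo $W$. Each of the $m$ primes $q\in R$ divides at most one of
these, since $q>m$ and $q\nmid W$. One of them is therefore coprime to $P_k$.
It follows that any $h_k$ consecutive positive integers include an element of
$A_d$ for every $d\in D_k$. Since also $|D_k|\ge L_k^3$, Lemma \ref{lem:hit}
holds with the same proof, and we choose the $f_k$ accordingly.

For $k\ge2$, Chebyshev's estimate gives $\log_2W=O(k\log k)$ and
$\log_2p_{2m}\le k+O(\log k)$, where $\log_2$ is the logarithm to base $2$.
Moreover $|D_k|=\binom mk\ge(m/k)^k$. Thus
\[
\log_2h_k\le k^2+O(k\log k),\qquad \log_2L_k\ge\tfrac13k^2-O(k\log k),
\]
and so $h_k\le L_{k-1}^{3+o(1)}$ as $k\to\infty$. Given a large integer $x$,
again let $k$ be least with $2x\le2^{L_k}$. Then $k\to\infty$ with $x$, and
$L_{k-1}<\log_2(2x)$, whence $h_k\le(\log x)^{3+o(1)}\le x$. As before, $T$
meets $(x,x+h_k]$.
\end{proof}

\section*{Closing Remarks and Open Questions}

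It is conjectured in \cite{He} that the random deletion process of that paper
has, with positive probability, gaps bounded by a power of $\log x$.
Proposition \ref{prop:polylog} shows that GP-free sequences with such gaps
exist, but it says nothing about that particular process.

The exponent $3$ has two sources. A factor $(\log x)^2$ bounds the number of
values of $Q$ on $[2,x]$, and a factor $\log x$ pays for the union bound over
intervals. Can $[2,x]$ be partitioned into $O((\log x)^{2-\delta})$ sets that
are $3$-GP-free, for some $\delta>0$? Using such a partition in place of the
level sets of $Q$ would lower the exponent to $3-\delta$. The cost of the
union bound would remain, so a different idea seems necessary for the problem
of Beiglb\"ock, Bergelson, Hindman and Strauss, which to our knowledge is
still open.

\end{document}
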